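\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\title[Cancellation of large spheres]{Cancellation of large spheres in the rank conjecture via level structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bK}{\mathbf K}
\newcommand{\bR}{\mathbf R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
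\newcommand{\fp}{\mathfrak p}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ol}{\overline}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\Kdim}{\operatorname{Kdim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\BAR}{\operatorname{Bar}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{abstract}
The rank conjecture predicts that $(\ZZ/p)^r$ acts freely on a
product of $k$ spheres only if $r\le k$. It is open for odd $p$.
In \cite{OY}, Okutan and Yal\c{c}\i n prove it when all the
dimensions are large compared with their differences.
We show that spheres of large dimension can be cancelled, whatever
their differences, and even in the presence of other factors.
Hence each group $(\ZZ/p)^r$ has at most finitely many minimal
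counterexamples to the cohomological form of the conjecture.
The conjecture itself follows whenever the spheres below a certain
dimension, which depends only on $p$ and $k$, are equidimensional
or at most two in number.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The rank conjecture.}
Let $p$ be a prime. The group $(\ZZ/p)^k$ acts freely on any product
of $k$ odd spheres. The \emph{rank conjecture} says that no larger
rank occurs: if a finite-dimensional free $(\ZZ/p)^r$-CW complex $X$
is homotopy equivalent to $S^{n_1}\times\dots\times S^{n_k}$, with
$n_j\ge1$, then $r\le k$. It originates in the work of Smith \cite{Sm},
Conner \cite{Co}, and Heller \cite{He}, which settles the cases $k\le2$.

\subsection{Known cases.}
For spheres of equal dimension, Carlsson \cite{Ca} proves the
conjecture when the action on integral homology is trivial, and
Adem and Browder \cite{AB} remove this hypothesis for odd $p$.
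In \cite{Han}, Hanke proves it for $p>3(n_1+\dots+n_k)$.
In \cite{OY}, Okutan and Yal\c{c}\i n prove it when
$|n_i-n_j|\le l$ for all $i,j$ and every $n_j$ exceeds a bound
depending on the group, on $k$, and on $l$.

Recently, VandeBogert \cite{Va} has proven the whole conjecture for
$p=2$. For odd $p$ he announces a joint result with Walker which gives
$r\le k(p-1)/\log_2p$ for finite simplicial actions.

\subsection{The corank of an action.}
Let $G=(\ZZ/p)^r$, and let $X$ be a $G$-space whose mod $p$
cohomology is finite-dimensional and nonzero. Its \emph{corank} is
$$\crk(G,X)=r-\Kdim H^*_G(X;\FF_p),$$
where $\Kdim$ is the Krull dimension. A finite-dimensional free
complex has corank $r$. For a finite $G$-complex, $r-\crk(G,X)$ is the
largest rank of an isotropy group, by Quillen \cite{Qu}.

We say that $X$ has the \emph{mod $p$ type} of a space $Y$ if there
is a map $Y\to X$ inducing an isomorphism in mod $p$ homology.
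The rank conjecture is a special case of the following assertion,
which we call its \emph{cohomological form}: a $G$-space with the
mod $p$ type of a product of $k$ spheres has corank at most $k$.

\subsection{Our cancellation theorem.}
Fix $G$, an integer $\ell$, and a connected finite complex $Y$ which
is simple, for instance a product of spheres or any simply connected
finite complex. Let $X$ be a $G$-space with the mod $p$ type of
$$Y\times S^{n_1}\times\dots\times S^{n_\ell}.$$
In Theorem \ref{thm:cancel}, we prove that, once all the $n_j$ exceed a
bound depending only on $G$, $Y$, and $\ell$, there is a $G$-space $Y'$
with the mod $p$ type of $Y$ such that
\begin{equation}\label{eq:main}
\crk(G,X)\le\crk(G,Y')+\ell.
\end{equation}
Nothing is assumed about the differences or the parities of the $n_j$,
or about the action on cohomology.

We draw two consequences. In Theorem \ref{thm:finite}, we show that for
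each $G$ only finitely many products of spheres can violate the
cohomological form while all their proper subproducts satisfy it.
In Theorem \ref{thm:cases}, we show that for each odd $p$ and each $k$
there is an $N$ such that the rank conjecture holds whenever the
dimensions $n_j<N$ are all equal or at most two in number. This covers
the product of a torus with large spheres. It also covers
$(S^n)^a\times(S^m)^b$, for given $p$, $a$, and $b$, with at most finitely
many exceptions $(n,m)$. The case where no $n_j$ is smaller than $N$
contains the theorem of Okutan and Yal\c{c}\i n for odd $p$.

We do not prove the full conjecture. Our bounds are ineffective, and
we do not show that the finite set in Theorem \ref{thm:finite} is empty.

\subsection{The method.}
For torus actions, the analogue of the conjecture is a theorem of
Halperin \cite{Hal}. Each odd generator of a Sullivan model imposes one
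equation on $H^*(BT;\QQ)$, and Krull's theorem bounds the rank by the
number of equations. This requires denominators, which is why
Hanke's adaptation requires a large prime.

We make $p$ invertible in a different way. As in the character theory
of Hopkins, Kuhn, and Ravenel \cite{HKR}, we map the Morava $E$-theory
of $BG$ to Drinfeld's ring of level structures. This is a regular local
ring of characteristic zero whose associated graded ring is
$\FF_p[x_1,\dots,x_r]$. Inverting $p$ removes the closed point, where
Krull's theorem should be applied. However, the equations imposed by
large spheres vanish to a much higher order than $p$ does. In an
ultraproduct they generate a proper ideal even after $p$ is inverted,
and a height theorem still holds there. Ultraproducts of spectra are
used in a different asymptotic problem by Barthel, Schlank, and
Stapleton \cite{BSS}. The factor $Y$ is removed beforehand, by means of
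a homotopy fixed point provided by Lannes' theorem.

\subsection{Structure of the paper.}
Section \ref{sect:notn} fixes the conventions.
Section \ref{sect:base} constructs the base ring and proves the height
theorem, and Section \ref{sect:mod} studies modules.
The equations are produced in Section \ref{sect:eq}.
We prove \eqref{eq:main} in Section \ref{sect:cancel} and apply it in
Section \ref{sect:appl}.

\section{Notation}\label{sect:notn}

\subsection{Cohomology.}
Cohomology $H^*$ has coefficients in $\FF_p$. We regard $G=(\ZZ/p)^r$ as
a subgroup of $T=(S^1)^r$ and write $H^*(BT)=\FF_p[x]$, with
$x=(x_1,\dots,x_r)$. If $H^*(X)$ is finite-dimensional, then
$H^*_G(X)=H^*(X_{hG})$ is a finitely generated $\FF_p[x]$-module.
For a subgroup $G'$, the ring $H^*_{G'}(X)$ is therefore finite over
$H^*_G(X)$, and
\begin{equation}\label{eq:subgroup}
\Kdim H^*_{G'}(X)\le\Kdim H^*_G(X).
\end{equation}

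\subsection{Graded spectra.}
We use the language of \cite{Lu}. A spectrum graded by an abelian group
is a family $M=(M_w)$; the index $w$ is the \emph{weight}, and
$\pi_iM=\bigoplus_w\pi_iM_w$. The tensor product is the Day convolution.
Ring spectra and algebras are $E_\infty$, and elements and ideals are
homogeneous. A \emph{shift} is a suspension combined with a translation
of the weights. A \emph{finite cell module} has a finite filtration
whose quotients, the cells, are shifts of the ring. For a module spectrum
$M$, we write $M/(a_1,\dots,a_j)$ for the iterated cofibre.

If a ring spectrum has homotopy $K[u^{\pm1}]$, with $u\in\pi_2$ and $K$ a
graded field in $\pi_0$, every module $M$ is a sum of shifts of it.
Their number is $\dim M=\dim_K\pi_0M+\dim_K\pi_1M$.

\subsection{Ultraproducts.}
We fix a nonprincipal ultrafilter $\cU$ on the positive integers $\nu$.
The ultraproduct of spaces or spectra is
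$[M_\nu]=\operatorname{colim}_{J\in\cU}\prod_{\nu\in J}M_\nu$.
It commutes with finite limits and with homotopy groups, and it is lax
symmetric monoidal. The ultraproduct of $\ZZ$-graded spectra is graded by
the ultrapower $\ZZ^*$: in the weight represented by $(w_\nu)$ we put
$[(M_\nu)_{w_\nu}]$. We regard $\ZZ$-graded spectra as $\ZZ^*$-graded, by
extension by zero.

The quotient $\Gamma=\ZZ^*/\ZZ$ is a totally ordered divisible group.
The class $|w|\in\Gamma$ of a weight is its \emph{size}. We write $M^\ga$
for the part of $M$ whose weights have size $\ga$. A ring spectrum $A$
with no part of negative size comes with ring maps $A^0\to A\to A^0$.

\subsection{Cochains.}
Let $E$ be the Morava $E$-theory of a formal group of height $h\ge1$ over
$\FF_p$. It is an even periodic $E_\infty$-ring \cite{GH} with
$E_0=\ZZ_p[[v_1,\dots,v_{h-1}]]$. Its Whitehead tower is a graded ring
spectrum
$$e=(\tau_{\ge2w}E)_{w\in\ZZ},\qquad \pi_*e=E_0[t][u^{\pm1}],$$
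where $t\in\pi_0$ has weight $-1$ and $u\in\pi_2$ has weight $1$.
Put $v_0=p$ and $I=(v_0,\dots,v_{h-1},t)$. Passing to the bottom homotopy
group in each weight, and then to the residue field, gives an $e$-algebra
$\ol e=(\Sigma^{2w}H\FF_p)_w$. As a module it is $e/(v_0,\dots,v_{h-1},t)$.

The \emph{reduction} of an $e$-module is $\ol M=M\otimes_e\ol e$. For a
space $X$ we put $C(X)=e^X$. Its reduction is $\ol e^{\,X}$, whose group
$\pi_i$ in weight $w$ is $H^{2w-i}(X)$. We call $2w-i$ the \emph{degree}.

\subsection{Completion.}
Completion means derived $I$-completion of graded modules. It does not
change the reduction and it respects the decomposition by size. Complete
modules are symmetric monoidal under the completed tensor product, and a
map between them is an equivalence if its reduction is one. The rings
$C(X)$ are complete.

A derived $a$-complete group on which $a$ is surjective vanishes.
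Hence, for a complete module $M$ and $a\in I$,
\begin{equation}\label{eq:nak}
\pi_i(M/a)=0\quad\Longrightarrow\quad
\pi_iM=0\ \text{ and $a$ is injective on }\pi_{i-1}M.
\end{equation}

We write
$$B=C(BT),\qquad R=C(BG),\qquad \bB=[B]^\wedge,\qquad \bR=[R]^\wedge.$$
Passing to reductions shows that $[e]^\wedge=e$, that $\bB$ and $\bR$ have
no part of negative size, and that $\bB^0=B$ and $\bR^0=R$.

\section{The base ring}\label{sect:base}
In Sections \ref{sect:base}--\ref{sect:eq} we assume $r\ge1$ and take the
height $h$ equal to $r$.

\subsection{Level structures.}
Write $E^0(BT)=E_0[[\xi_1,\dots,\xi_r]]$. By the Atiyah--Hirzebruch spectral
sequence, $B$ is even, and the part of $\pi_0B$ of weight $w$ is the ideal
$(\xi)^{\max(w,0)}$. Thus
$$\pi_0B=E_0[[\xi]][t,x_1,\dots,x_r]/(tx_i-\xi_i),$$
with $x_i$ of weight $1$. This is a regular noetherian graded local ring,
with regular system of parameters $(v_0,\dots,v_{r-1},t,x)$.
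The Gysin sequences identify the $B$-module $R$ with
\begin{equation}\label{eq:gysin}
B/\bigl(t^{-1}[p](\xi_1),\dots,t^{-1}[p](\xi_r)\bigr),
\end{equation}
where $[p]$ is the $p$-series. In particular $\bR=\bB\otimes_BR$.

We use the following theorem of Drinfeld \cite[Prop.~4.3]{Dr}; see also
\cite[\S7]{St}. The ring $D$ of full level $p$ structures is a quotient of
$E_0[[\xi]]/([p](\xi_1),\dots,[p](\xi_r))$, it is finite and flat over $E_0$,
and it is regular local with regular system of parameters
$\xi_1,\dots,\xi_r$.

For $0\le j<r$ we can therefore choose $q_j$ in the kernel of
$E_0[[\xi]]\to D$ with $q_j\equiv v_j$ modulo $(\xi)$. The sequence $q$
generates this kernel, since $E_0[[\xi]]/(q)$ is a domain of dimension $r$.
In $\pi_0B$ we have $(q,t)=I$, so $(q,t,x)$ is again a regular system of
parameters. Let $S$ be the set of homogeneous elements of $\pi_0B$ outside
the prime $(q)$. It contains $t$ and all nonzero integers.

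\begin{defn}
We set $\bK=S^{-1}R$, $\ \bD=S^{-1}\bR$, and $\cD=\pi_0\bD$.
\end{defn}

The finite flat $E_0$-algebra $E_0[[\xi]]/([p](\xi_i))_i$ becomes \'etale
when $p$ is inverted. Hence the regular sequence $([p](\xi_i))_i$ generates
the maximal ideal of $E_0[[\xi]]_{(q)}$. By \eqref{eq:gysin}, we get
\begin{equation}\label{eq:KD}
\bK\simeq S^{-1}B/(q),\qquad \bD\simeq S^{-1}\bB/(q).
\end{equation}
So $\pi_*\bK=K[u^{\pm1}]$, where $K=\operatorname{Frac}(D)[t^{\pm1}]$ is a
graded field, and $\cD^0=K$.

\subsection{The height theorem.}
For a positive $n\in\ZZ^*$, represented by $(n_\nu)$, we write
$x_i^n\in\pi_0\bB$ for the class of $(x_i^{n_\nu})$, and
$x^n=(x_1^n,\dots,x_r^n)$.

\begin{lem}\label{lem:regular}
The rings $\bB$ and $\bD$ are even, and $(q,t)$ and $(v_0,\dots,v_{r-1},t)$
are regular sequences in $\pi_0\bB$. For positive $n_1,\dots,n_r\in\ZZ^*$,
each $x_i^{n_i}$ is a nonzerodivisor in $\cD$ modulo any set of the others.
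The ring $\cD/(x^n)$ vanishes in sizes greater than $r|n|$.
\end{lem}
\begin{proof}
Let $y$ be a subsequence of $(x_i^{n_i})$. The module $\bB/(q,y,t)$ is an
ultraproduct of quotients of $\ol B$ by powers of distinct variables, so it
is even. By \eqref{eq:nak}, the module $\bB/(q,y)$ is even as well. This holds
for every $y$, which proves the claim about nonzerodivisors before, and
hence after, inverting $S$. Repeated use of \eqref{eq:nak} with $y$ empty
proves the first sentence. Finally, $\bB/(q,x^n,t)$ vanishes in sizes greater
than $r|n|$, and so does the complete module $\bB/(q,x^n)$.
\end{proof}

\begin{pro}\label{pro:height}
Let $\fb\subset\cD$ be an ideal generated by $m$ elements of positive size.
If $\fb$ contains $x_1^M,\dots,x_r^M$ for some positive $M\in\ZZ^*$, then
$m\ge r$.
\end{pro}
\begin{proof}
We use the determinant argument of Wiebe \cite{Wi}. Choose $n$ with $|n|>0$
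and with $r|n|$ smaller than the sizes of the generators. By Lemma
\ref{lem:regular}, we have $\fb\subset(x^n)$. We may assume $M>n$.

Suppose $m<r$. Then $x^M=Ux^n$ for an $r\times r$ matrix $U$ which factors
through $\cD^m$, so that $\det U=0$. The diagonal matrix with entries
$x_i^{M-n}$ satisfies the same equation. The two matrices define maps from the
Koszul complex of $x^M$ to that of $x^n$, both equal to the identity in degree
zero. The target is acyclic, so the maps are homotopic. In degree $r$ this gives
$$(x_1\cdots x_r)^{M-n}\in(x_1^M,\dots,x_r^M).$$
By Lemma \ref{lem:regular}, we can cancel the factors $x_i^{M-n}$ one at a
time, and we obtain $1\in(x^n)$. This is impossible, because $(x^n)$ lies in
positive sizes and $\cD^0=K$.
\end{proof}

\subsection{Formality.}
We regard a discrete graded ring as an Eilenberg--Mac\,Lane ring spectrum.

\begin{pro}\label{pro:formal}
There is a map of ring spectra $\cD\to\bD$ which is the identity on $\pi_0$.
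\end{pro}
\begin{proof}
Let $P$ be the free graded $E_\infty$-ring on classes
$v_1,\dots,v_{r-1},t,x_1,\dots,x_r$ in $\pi_0$, with its map to $B$. It is a
sum, indexed by the monomials, of spectra
$\Sigma^\infty_+B(\Sigma_{a_1}\times\dots\times\Sigma_{a_{2r}})$, and $\pi_0P$ is a
polynomial ring over $\ZZ$. For $j\ge1$ the group $H_j(\Sigma_a;\ZZ)$ is finite,
and it is independent of $a$ for large $a$ by Nakaoka \cite{Na}. The K\"unneth
formula and the finiteness of the positive stable stems now show that each
$\pi_sP$ with $s\ge1$ is killed by a nonzero integer.

Thus $[\tau_{\ge1}P]$ is $1$-connective and each of its homotopy groups is
killed by a nonzero integer. Both properties survive completion. Indeed, the
group $\pi_s$ of the completion at one element is an extension of additive
functors of $\pi_s$ and $\pi_{s-1}$. Moreover $[\pi_0P]^\wedge$ is discrete, with
$(v_0,\dots,v_{r-1},t)$ as a regular sequence, by \eqref{eq:nak}. Therefore
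$\pi_0([P]^\wedge)=[\pi_0P]^\wedge$, and $[P]^\wedge\otimes\QQ$ is discrete.

The map $[P]^\wedge\to\bB$ is an isomorphism on $\pi_0$: both groups are derived
complete, $(v_0,\dots,v_{r-1},t)$ is regular on both, and both quotients are the
graded ultrapower of $\FF_p[x]$. Rationalizing and inverting $S$, we obtain a
map of ring spectra $S^{-1}\pi_0\bB\to\bD$. It kills the regular sequence $q$.
Over $\QQ$, the free $E_\infty$-algebra on classes in $\pi_0$ is a polynomial
ring, so killing $q$ freely produces the discrete ring $S^{-1}\pi_0\bB/(q)=\cD$.
The map factors through it.
\end{proof}

\begin{defn}
For an ideal $\fa\subset\cD$, we put $\bD_\fa=\bD\otimes_\cD(\cD/\fa)$.
This $\bD$-algebra is functorial in $\fa$, and its homotopy is
$(\cD/\fa)[u^{\pm1}]$.
\end{defn}

\section{Modules}\label{sect:mod}

\subsection{Cells.}
The base point of $BG$ gives ring maps $\bR\to R\to\ol e$. The \emph{fibre}
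$f(M)$ of a module over $\bR$, $R$, or their reductions is its base change to
$\ol e$. It depends only on the reduction.

\begin{lem}\label{lem:order}
A finite cell module over $\ol\bR$ or $\ol R$ has a cell structure in which the
degrees of the cells are nondecreasing. The cells of such a structure give a
basis of the fibre.
\end{lem}
\begin{proof}
The homotopy of either ring vanishes in negative degrees and equals
$\FF_p[u^{\pm1}]$ in degree zero. Suppose that a cell of degree $c$ immediately
follows one of degree $c'>c$. The attaching class between them has degree
$c+1-c'\le0$, so it is zero or a unit. In the first case we exchange the two
cells, and in the second we delete both. This process terminates. In the
resulting structure, the attaching maps vanish on the fibre for reasons of degree.
\end{proof}

We always use such cell structures. Let $\cC_0$ be the category of complete
$\ZZ^*$-graded $R$-modules whose reduction is a finite cell $\ol R$-module. It is
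stable and closed under the completed tensor product. Each object $V$ is a finite
sum of objects $V^\ga\in\cC_0$. We write $\Hom$ for graded mapping spectra.

\begin{lem}\label{lem:C0}
Let $V\in\cC_0$.
\begin{enumerate}
\item The $B$-module $V$ is perfect.
\item We have $\dim S^{-1}V\le2^r\dim f(V)$.
\item The map $S^{-1}\Hom_R(V,\bR)\to\Hom_\bK(S^{-1}V,\bD)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $M$ is a complete $B$-module, $a\in I$, and $\pi_*(M/a)$ is finitely
generated, then so is $\pi_*M$. Indeed, after lifting generators of
$\pi_*M/a\pi_*M$, the cokernel is derived complete and $a$-divisible. Since
$\pi_*\ol V$ is finitely generated over $\pi_*B$, so is $\pi_*V$. The ring $\pi_*B$
is regular of finite dimension, and the claim follows.

(2) Write $(q,t,x)=(a_1,\dots,a_{2r+1})$. Put $\fp_j=(a_1,\dots,a_j)$ and
$V_j=V/(a_1,\dots,a_j)$. The module $\pi_*V_j$ is finitely generated and killed
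by a power of the prime $\fp_j$. Let $\lambda_j$ be the length of its graded
localization at $\fp_j$, and let $N$ be its graded localization at $\fp_{j+1}$.
The multiplicity formula in dimension one gives
$$\lambda_j=\operatorname{length}(N/a_{j+1}N)-
\operatorname{length}(0:_Na_{j+1})\le\lambda_{j+1},$$
because $\pi_*V_j/a_{j+1}\pi_*V_j$ embeds in $\pi_*V_{j+1}$. Therefore
$$\dim S^{-1}V\le\lambda_r\le\lambda_{2r+1}=\dim(V\otimes_B\ol e).$$
The module $\ol V$ has $\dim f(V)$ cells, and by \eqref{eq:gysin} each contributes
at most $2^r$ to the last term.

(3) The projection of \eqref{eq:gysin} to its top cell is adjoint to an
$R$-linear map from $R$ to a shift of $\Hom_B(R,B)$. After base change along
$B\to\ol e$, this is the Poincar\'e duality of the torus $T/G$. By Nakayama's
lemma, it is an equivalence. Up to a shift, the map in (3) is thus
$S^{-1}\Hom_B(V,\bB)\to\Hom_B(V,S^{-1}\bB)$, and we apply (1).
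\end{proof}

For $V\in\cC_0$, the module $iV=\bR\otimes_RV=\bB\otimes_BV$ is complete, by (1).
Let $\cC$ be the stable subcategory of complete $\bR$-modules generated by these
modules. Let $\gr$ be the completed base change along $\bR\to R$. We obtain exact
symmetric monoidal functors
$$\cC_0\xrightarrow{\ i\ }\cC\xrightarrow{\ \gr\ }\cC_0$$
whose composite is the identity.

\begin{lem}\label{lem:cells}
Let $M\ne0$ be a complete $\bR$-module whose reduction is a finite cell module,
and let $\ga$ be the least size of a cell. Then $M^\ga\in\cC_0$, and the reduction
of $i(M^\ga)\to M$ is the inclusion of the cells of size $\ga$. Consequently, $M$ is
a finite extension of modules $iV$, where each $V\in\cC_0$ is concentrated in the
size of a cell of $\ol M$.
\end{lem}
\begin{proof}
The cells of size $\ga$ come first. The others do not contribute to $\ol M^\ga$,
because $\ol\bR$ has no part of negative size. Since $\ol\bR^0=\ol R$, the first
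claim follows cell by cell. We repeat the argument with the cofibre of
$i(M^\ga)\to M$.
\end{proof}

\subsection{Passage to characteristic zero.}
A completed tensor product need not commute with inverting $S$. For this reason we
invert $S$ in the categories $\cC_0$ and $\cC$ themselves.

\begin{defn}
Let $\cT_0$ and $\cT$ be the categories of modules over $S^{-1}\one$ in
$\operatorname{Ind}(\cC_0)$ and $\operatorname{Ind}(\cC)$, where $\one$ is the unit.
\end{defn}

These categories are stable, $\QQ$-linear, and presentably symmetric monoidal. The
objects of $\cC_0$ and $\cC$ give compact generators, and their graded mapping
spectra are obtained by inverting $S$. The functors $i$ and $\gr$ extend to
symmetric monoidal functors which preserve colimits. The category $\cT_0$ is the
product of its parts of size $\ga$, for $\ga\in\Gamma$.

The shifts of $\one$ generate copies of the categories of $\bK$-modules and of
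$\bD$-modules in $\cT_0$ and $\cT$. We write $\iota$ for both inclusions, which are
symmetric monoidal, and $\rho$ for their right adjoints. The functors $\rho$ preserve
colimits and send an object $M$ of $\cC_0$ or $\cC$ to $S^{-1}M$.

\begin{lem}\label{lem:adjoint}
For $W\in\cT_0$ and a $\bD$-module $N$, the natural map
$$\Map_\cT(iW,\iota N)\to\Map_\bK(\rho W,N)$$
is an equivalence. The counit $\iota\rho W\to W$ has a retraction.
\end{lem}
\begin{proof}
If $W$ comes from $\cC_0$, then $iW$ and $\rho W$ are compact, so both mapping
spectra preserve colimits in $N$. We may then take $N$ to be a shift of $\bD$, which
is Lemma \ref{lem:C0}(3). The general case follows by taking colimits in $W$.

Now take $N=\bD\otimes_\bK\rho W$, so that $\iota N=i\iota\rho W$. The counit becomes an
equivalence under $\rho$. By the first claim, the identity of $i\iota\rho W$ extends to
$iW$. Applying $\gr$ gives the retraction.
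\end{proof}

\subsection{The lowest size.}
Let $\Lambda\subset\Gamma$ be a submonoid generated by finitely many positive elements.
It is well ordered, by Dickson's lemma. For a subset $\Lambda'$ of $\Lambda$, let
$\cT_{\Lambda'}$ be the localizing subcategory of $\cT$ generated by the $iV$ with
$V\in\cC_0$ concentrated in a size belonging to $\Lambda'$. The category $\cT_\Lambda$
is closed under tensor products.

\begin{lem}\label{lem:lowest}
Let $N\in\cT_\Lambda$ be nonzero. There is a least $\de\in\Lambda$ with
$W=(\gr N)^\de\ne0$, and there is a map $iW\to N$ which induces the inclusion of $W$ in
$\gr N$.
\end{lem}
\begin{proof}
Let $j$ be the right adjoint of $i$; it preserves colimits. If $V\in\cC_0$ has size
$\ga$, the $\bR$-module $iV$ vanishes below size $\ga$ and equals $V$ in size $\ga$.
Hence the same is true of $jiV\in\cT_0$.

Since $N\ne0$, there is a least $\de\in\Lambda$ with $(jN)^\de\ne0$. Consider the
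Bousfield localization of $\cT$ which kills $\cT_{<\de}$. It preserves colimits, and it
fixes $N$ and the generators of $\cT_{\ge\de}$. Therefore $N\in\cT_{\ge\de}$. On this
subcategory, $\gr$ vanishes below size $\de$, and the counit of $j$ induces an equivalence
$(jN)^\de\to(\gr N)^\de$, as we see on the generators. The required map is the
restriction of this counit.
\end{proof}

\section{The equations}\label{sect:eq}
Let $A$ be a complete $\bR$-algebra whose reduction is a finite cell module and whose
fibre has the homotopy ring
\begin{equation*}\tag{$*$}
\pi_*f(A)=\FF_p[u^{\pm1}]\otimes\bigotimes\nolimits_{j=1}^{\ell}\FF_p[y_j]/(y_j^2),
\end{equation*}
with each $y_j$ of positive size and of either parity. Let $\Lambda$ be the monoid
generated by these sizes. By Lemma \ref{lem:cells}, $A$ is an algebra in $\cC$, and its
image in $\cT$ belongs to $\cT_\Lambda$. The algebra $F=\gr A$ satisfies $F^0=\one$, so
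the projection to size zero makes it augmented. We use the same letters for the images of
$A$ and $F$ in $\cT$ and $\cT_0$.

\subsection{The minimal model.}
For an augmented algebra $F'$ in $\cT_0$, let $L(F')$ be its cotangent fibre. The functor
$L$ is left adjoint to the trivial square-zero extension, and $L(\Sym U)=U$. The next
statement is a version of Sullivan's construction.

\begin{pro}\label{pro:model}
In $\cT$, the algebra $A$ is the last term of a well ordered sequence of algebras $A_\al$,
continuous at limit ordinals, with $A_0=\one$ and
$$A_{\al+1}=A_\al\otimes_{\Sym(\Sigma^{-1}iW_\al)}\one.$$
Here $W_\al\in\cT_0$ is concentrated in a size $\de_\al>0$, and $L(F)=\bigoplus_\al W_\al$.
\end{pro}
\begin{proof}
Suppose that $A_\al\to A$ has been constructed in $\cT_\Lambda$, with
$(\gr A_\al)^0=\one$, and that its cofibre $N$ is nonzero. Lemma \ref{lem:lowest} provides
$\de_\al>0$ and a map $iW_\al\to N$. This is a map $\Sigma^{-1}iW_\al\to A_\al$ with a
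nullhomotopy in $A$. It defines $A_{\al+1}$ and a map $A_{\al+1}\to A$.

The algebra $\gr A_{\al+1}$ has an exhaustive increasing filtration with quotients
$\gr A_\al\otimes\Sym^nW_\al$. In sizes at most $\de_\al$, only $\gr A_\al$ and $W_\al$
contribute. Hence $\gr A_{\al+1}\to F$ is an equivalence in these sizes. The $\de_\al$ are
therefore strictly increasing in the set $\Lambda$, and the construction stops. Since $L$
preserves colimits, $L(F)$ is built from the $W_\al$. These have distinct sizes, so $L(F)$ is
their sum.
\end{proof}

\subsection{The number of odd generators.}
Put $\BAR(F')=\one\otimes_{F'}\one$. We recall the proof of its Hodge decomposition
(compare \cite[Ch.~4]{Lo}).

\begin{lem}\label{lem:hodge}
For every augmented algebra $F'$ in $\cT_0$, we have $\BAR(F')\simeq\Sym(\Sigma L(F'))$.
\end{lem}
\begin{proof}
The algebra $\BAR(F')$ is the suspension of $F'$ among augmented algebras. So its cotangent
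fibre is $\Sigma L(F')$, and the degree two map of the circle induces a natural endomorphism
$\psi$ of $\BAR(F')$. Let $\Pi(F')$ be the fibre of the map from $\BAR(F')$ to the telescope of
$\psi-2$. There are natural maps
$$\Pi(F')\to\Sigma L(F'),\qquad \Sym\Pi(F')\to\BAR(F').$$
If $F'=\Sym U$, then $\BAR(F')=\Sym(\Sigma U)$ and $\psi$ acts by $2^n$ on $\Sym^n(\Sigma U)$.
As $\cT_0$ is $\QQ$-linear, $\Pi(F')=\Sigma U$ and both maps are equivalences. All these
functors preserve geometric realizations, and every augmented algebra is a geometric
realization of free ones.
\end{proof}

\begin{pro}\label{pro:count}
We have $\dim_K\pi_1\rho L(F)\le\ell$.
\end{pro}
\begin{proof}
No nontrivial sum of the sizes of the $y_j$ vanishes. By Gordan's theorem, there is an
additive map $\varphi\colon\Lambda\to\RR$ which is at least $1$ on each of them. For an
integer $n$, let $U_n$ be the part of $\BAR(F)$ in the sizes $\ga$ with $\varphi(\ga)\le n$.

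The quotients of the skeletal filtration of $\BAR(F)$ are the objects
$\Sigma^s(F/\one)^{\otimes s}$, and only those with $s\le n$ contribute to $U_n$. Hence $U_n$
is the image of an object $V_n\in\cC_0$, defined by the same finite colimit, and $f(V_n)$ is
the corresponding part of the bar construction of $f(A)$. For the algebra $(*)$, the group
$\Tor_s$ has dimension equal to the number of monomials of degree $s$ in $\ell$ variables.
The bar spectral sequence and Lemma \ref{lem:C0}(2) give
\begin{equation}\label{eq:growth}
\dim\rho U_n\le2^r\dim f(V_n)\le2^r\binom{n+\ell}{\ell}.
\end{equation}

Suppose that $\dim_K\pi_1\rho L(F)>\ell$. By Lemma \ref{lem:adjoint}, a sum of $\ell+1$ even
shifts of $\one$, with sizes in $\Lambda$, is a retract of $\Sigma L(F)$. By Lemma
\ref{lem:hodge}, the polynomial algebra on these $\ell+1$ classes is a retract of $\BAR(F)$.
Then $\dim\rho U_n$ grows at least like a positive multiple of $n^{\ell+1}$, which contradicts
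\eqref{eq:growth}.
\end{proof}

\subsection{The ideal.}
Each odd generator now contributes one equation.

\begin{thm}\label{thm:equations}
There are an ideal $\fa\subset\cD$, generated by at most $\ell$ elements of positive size, and
an $\bR$-linear map $A\to\bD_\fa$ which sends $1$ to $1$.
\end{thm}
\begin{proof}
We construct an increasing sequence of ideals $\fa_\al$ and compatible algebra maps
$A_\al\to\iota\bD_{\fa_\al}$ in $\cT$, starting from $\fa_0=0$. At limit ordinals we take
unions and colimits.

The map on $A_\al$ extends to $A_{\al+1}$ if the composite
$\Sigma^{-1}iW_\al\to\iota\bD_{\fa_\al}$ is null. By Lemma \ref{lem:adjoint}, this composite
corresponds to a $\bK$-linear map $\Sigma^{-1}\rho W_\al\to\bD_{\fa_\al}$. The source is a sum
of shifts of $\bK$ and the target is even. So the map is given by $\dim_K\pi_1\rho W_\al$
elements of $\cD/\fa_\al$, all of size $\de_\al$. We define $\fa_{\al+1}$ by adjoining lifts of
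these elements to $\fa_\al$. The composite becomes null in $\iota\bD_{\fa_{\al+1}}$, and we
choose an extension.

By Propositions \ref{pro:model} and \ref{pro:count}, at most $\ell$ elements are adjoined in
total. We end with an algebra map $A\to\iota\bD_\fa$. Applying $\rho$ gives a unital map
$S^{-1}A\to\bD_\fa$, which we restrict to $A$.
\end{proof}

\section{The cancellation theorem}\label{sect:cancel}
Fix $G$, an integer $\ell\ge0$, and a connected simple finite complex $Y$. Consider a sequence
of $G$-spaces $X_\nu$ with the mod $p$ types of
$$Y\times Z_\nu,\qquad Z_\nu=S^{n_{1,\nu}}\times\dots\times S^{n_{\ell,\nu}},\qquad
n_{j,\nu}\ge\nu.$$
The Bousfield--Kan $p$-completion \cite{BK} is functorial, and it does not change the mod $p$
cohomology of these spaces. We may therefore assume
$X_\nu\simeq Y^\wedge_p\times(Z_\nu)^\wedge_p$.

\subsection{The limit action.}
Let $Y'=[X_\nu]$, with its induced $G$-action. Since $[BG]=BG$ and ultraproducts preserve fibre
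sequences, we have $Y'_{hG}=[(X_\nu)_{hG}]$. Put
$$\bA=[C((X_\nu)_{hG})]^\wedge.$$
For the moment the height of $E$ is arbitrary.

\begin{lem}\label{lem:limit}
The space $Y'$ has the mod $p$ type of $Y$. For $\cU$-almost all $\nu$, the graded $G$-module
$H^*(Y')$ is isomorphic to $H^{\le\dim Y}(X_\nu)$. The $R$-algebras $\bA^0$ and $C(Y'_{hG})$ are
equivalent.
\end{lem}
\begin{proof}
The space $[(Z_\nu)^\wedge_p]$ is contractible, so $Y'\simeq[Y^\wedge_p]$. The Postnikov tower of
$Y^\wedge_p$ consists of principal fibrations with fibres $K(\pi,n)$, where $\pi$ is a finitely
generated $\ZZ_p$-module. The diagonal $\pi\to[\pi]$ is bijective on the kernel and on the
cokernel of $p$, because these are finite. So it induces a mod $p$ equivalence of
Eilenberg--Mac\,Lane spaces. By induction on the tower, $Y\to Y'$ is a mod $p$ equivalence.
It follows that the evaluation map $[H^n(X_\nu)]\to H^n(Y')$ is an isomorphism for each $n$.
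It is equivariant, and there are finitely many $\FF_p[G]$-modules of a given dimension. This
proves the first two claims.

Evaluation also gives a ring map from $[C((X_\nu)_{hG})]$ to the cochains of $Y'_{hG}$ with
coefficients in $[e]^\wedge=e$. It induces a map of $R$-algebras $\bA^0\to C(Y'_{hG})$. On the
reductions we find $[H^n_G(X_\nu)]\to H^n_G(Y')$. This is an isomorphism by the Serre spectral
sequence, since $BG$ has finite skeleta.
\end{proof}

A complex $N$ of $\FF_p[G]$-modules with $b$-dimensional cohomology is built from $b$ shifts of
the trivial module, because $G$ is a $p$-group. Thus $(\ol e\otimes_{\FF_p}N)^{hG}$ is an
$\ol R$-module with $b$ cells. Arguing cell by cell, we see that base change to a subgroup $G'$
gives $(\ol e\otimes_{\FF_p}N)^{hG'}$. Applied to the cochains of $Y'$, this yields
\begin{equation}\label{eq:EM}
C(Y'_{hG})\,\widehat\otimes_{C(BG)}\,C(BG')\simeq C(Y'_{hG'}).
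\end{equation}
For the cochains of $X_\nu$, the number of cells does not depend on $\nu$. Hence $\ol\bA$ is a
finite cell $\ol\bR$-module, and $f(\bA)=[\ol e^{\,X_\nu}]$. We obtain
\begin{equation}\label{eq:fibre}
\pi_*f(\bA)=H^*(Y)[u^{\pm1}]\otimes\bigotimes\nolimits_{j=1}^{\ell}\FF_p[y_j]/(y_j^2),
\end{equation}
where the first factor has size zero and the $y_j$ have positive size.

\subsection{A fixed point.}
We use three known results.
\begin{enumerate}
\item A noetherian unstable algebra of Krull dimension $d$ admits a finite morphism of unstable
algebras to $H^*(B(\ZZ/p)^d)$; see Rector \cite{Re} and Broto and Zarati \cite{BZ}.
\item If $H^*(W)$ has finite type and $G'$ is elementary abelian, the homotopy classes of maps
$BG'\to W^\wedge_p$ correspond bijectively, and naturally, to the morphisms of unstable algebras
$H^*(W)\to H^*(BG')$; see Lannes \cite[Thm.~3.1.1]{La}.
\item The Bousfield--Kan tower $(W_s)$, with limit $W^\wedge_p$, satisfies
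$\operatorname{colim}_sH^*(W_s)=H^*(W)$; see \cite[Ch.~III, \S6]{BK}.
\end{enumerate}

\begin{lem}\label{lem:point}
There is a subgroup $G'\subset G$ of rank $\Kdim H^*_G(Y')$ such that, at any height, there is a
map of $C(BG')$-algebras $C(Y'_{hG'})\to C(BG')$.
\end{lem}
\begin{proof}
Put $W=Y'_{hG}$. By (1), there is a finite morphism $H^*(W)\to H^*(BG')$ with $G'$ of the required
rank. Its restriction to $H^*(BG)$ is finite, so it is induced by an inclusion $G'\subset G$.
By (2), the morphism comes from a map $BG'\to W^\wedge_p$ over $BG=(BG)^\wedge_p$. By (3), $C(W)$ is
the completion of $\operatorname{colim}_sC(W_s)$, naturally in $W$. We obtain a map of
$C(BG)$-algebras $C(W)\to C(BG')$, and we conclude by \eqref{eq:EM}.
\end{proof}

\subsection{The inequality.}
The fixed point allows us to remove the factor $Y$.

\begin{pro}\label{pro:dimension}
Assume that $E$ has height $r\ge1$ and that there is a map of $R$-algebras $\bA^0\to R$. Then
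$\Kdim H^*_G(X_\nu)\ge r-\ell$ for $\cU$-almost all $\nu$.
\end{pro}
\begin{proof}
The algebra $\bA_Y=i(\bA^0)$ maps to $\bA$ and to $\bR$. By Lemma \ref{lem:cells}, its reduction is
a finite cell module, and $\pi_*f(\bA_Y)$ is the first factor of \eqref{eq:fibre}. Put
$$A=\bA\,\widehat\otimes_{\bA_Y}\,\bR.$$

We first show that $\ol\bA$ is a finite cell module over $\ol\bA_Y$. Let $M\ne0$ be any
$\ol\bA_Y$-module which is a finite cell module over $\ol\bR$ and for which $\pi_*f(M)$ is free over
$\pi_*f(\bA_Y)$. By Lemma \ref{lem:order}, the first cell of $M$ gives a homotopy class whose image
in $\pi_*f(M)$ is a nonzero element of least degree. Since $Y$ is connected, this element is part
of a basis. The class defines a map from a shift of $\ol\bA_Y$ to $M$, whose cofibre has the same
properties and a fibre of smaller rank. When the rank reaches zero, the module vanishes by Lemma
\ref{lem:order}. This proves the claim.

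It follows that $\ol A$ is a finite cell $\ol\bR$-module, and that $A$ satisfies $(*)$ by
\eqref{eq:fibre}. Theorem \ref{thm:equations} gives a unital $\bR$-linear map
$\bA\to A\to\bD_\fa$, where $\fa$ has at most $\ell$ generators, all of positive size.

Let $s$ be the value of $\Kdim H^*_G(X_\nu)$ for almost all $\nu$. For these $\nu$, choose a
homogeneous system of parameters $g_{1,\nu},\dots,g_{s,\nu}\in\FF_p[x]$ for the module
$H^*_G(X_\nu)$, in degrees at least $\nu$. Lifting to $\pi_0B$ and passing to the ultraproduct, we
get elements $g_1,\dots,g_s\in\pi_0\bB$ of positive size. The reduction of $\bA/(g_1,\dots,g_s)$ is an
ultraproduct of modules which are each bounded in degree. So this complete module vanishes in all
sufficiently large sizes. In particular, $x_i^M$ kills its class $1$ for all $i$ and a suitable
$M\in\ZZ^*$.

Put $\fb=\fa+(g_1,\dots,g_s)$. The $g_j$ vanish in the ring $\bD_\fb$, so there are unital maps
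$\bR/g_j\to\bD_\fb$. Their product with $\bA\to\bD_\fb$ is a unital map
$\bA/(g_1,\dots,g_s)\to\bD_\fb$. Therefore $x_i^M\in\fb$ for all $i$, and Proposition
\ref{pro:height} gives $\ell+s\ge r$.
\end{proof}

\begin{thm}\label{thm:cancel}
Let $G$ be an elementary abelian $p$-group, $Y$ a connected simple finite complex, and $\ell\ge0$.
There is an integer $N$ with the following property. For every $G$-space $X$ with the mod $p$ type
of $Y\times S^{n_1}\times\dots\times S^{n_\ell}$, where all $n_j\ge N$, there is a $G$-space $Y'$ with
the mod $p$ type of $Y$ such that
$$\crk(G,X)\le\crk(G,Y')+\ell$$
and $H^*(Y')\cong H^{\le\dim Y}(X)$ as graded $G$-modules.
\end{thm}
\begin{proof}
Suppose that the property fails for each $N=\nu$, and let $X_\nu$ be a space for which it fails.
Let $Y'$ be the limit action, and put $d=\Kdim H^*_G(Y')$. By Lemma \ref{lem:limit}, we reach a
contradiction once we show $\Kdim H^*_G(X_\nu)\ge d-\ell$ for almost all $\nu$.

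This is clear if $d=0$. Otherwise, take $G'$ as in Lemma \ref{lem:point} and $E$ of height $d$.
By Lemmas \ref{lem:limit} and \ref{lem:point}, the $G'$-spaces $X_\nu$ satisfy the hypothesis of
Proposition \ref{pro:dimension}. So $\Kdim H^*_{G'}(X_\nu)\ge d-\ell$ for almost all $\nu$, and we
apply \eqref{eq:subgroup}.
\end{proof}

\begin{rem}
The term $\ell$ cannot be lowered, as the product action of $(\ZZ/p)^\ell$ on $\ell$ odd spheres
shows. We do not claim that $Y'$ is finite-dimensional; this is why the theorem is stated in terms
of the corank.
\end{rem}

\section{Applications}\label{sect:appl}

\subsection{Minimal counterexamples.}
A tuple $(n_1,\dots,n_k)$ of positive integers is \emph{exceptional} for $G$ if some $G$-space with
the mod $p$ type of $S^{n_1}\times\dots\times S^{n_k}$ has corank greater than $k$. It is
\emph{minimal} if no proper subtuple is exceptional. The empty tuple is not exceptional. A
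counterexample to the rank conjecture with $k$ spheres is exceptional for $(\ZZ/p)^{k+1}$, so it
contains a minimal exceptional tuple for this group.

\begin{thm}\label{thm:finite}
Every elementary abelian $p$-group has only finitely many minimal exceptional tuples.
\end{thm}
\begin{proof}
The length of an exceptional tuple is smaller than the rank of the group. From infinitely many
minimal ones, we could extract a sequence of fixed length $k$ in which $\ell\ge1$ entries tend to
infinity and the others are constant. Let $Y$ be the product of the spheres of constant dimension.
Theorem \ref{thm:cancel} gives a space with the mod $p$ type of $Y$ and corank greater than
$k-\ell$. This contradicts minimality.
\end{proof}

\subsection{Spheres of equal dimension, and two spheres.}
We need two classical cases in terms of the corank. The first proof follows Carlsson \cite{Ca} and
Adem and Browder \cite{AB}; the second statement corresponds to Heller's theorem \cite{He}.

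\begin{pro}\label{pro:small}
Let $p$ be odd, and let $Y'$ be a $G$-space.
\begin{enumerate}
\item If $Y'$ has the mod $p$ type of $(S^n)^a$, and $H^n(Y')\cong M/pM$ for a $\ZZ_p[G]$-lattice $M$,
then $\crk(G,Y')\le a$.
\item If $Y'$ has the mod $p$ type of $S^n\times S^{n'}$, with $n<n'$, then $\crk(G,Y')\le2$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $N$ be a complex of $\FF_p[G]$-modules with finite-dimensional cohomology. Passing to the cone of
a map $N\to\Sigma^jN$, with $j>0$, lowers $\Kdim H^*(G;N)$ by at most one. Indeed, the Poincar\'e series
of the cokernel on $H^*(G;N)$ is at least $1-z^j$ times that of $H^*(G;N)$, and the Krull dimension is
the order of the pole at $z=1$. Let $C^*$ be the complex of mod $p$ cochains of $Y'$.

(1) Write $G=G_0\times G_1$, where $G_0$ is the kernel of the action on $M$, and let $r_1$ be the rank of
$G_1$. Filter $M$ so that the quotients are lattices in irreducible $\QQ_p[G]$-modules, and let $c$ be
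their number. Each is $\ZZ_p$ or $\ZZ_p[\zeta_p]$, hence cyclic. So the coinvariants of $M/pM$ have
dimension at most $c$. Since $G_1$ acts faithfully, at least $r_1$ quotients are nontrivial, and
$a\ge c+(p-2)r_1\ge c+r_1$.

The transgression $H^n(Y')\to H^{n+1}(BG_0)$ is $G_1$-invariant, so it has rank at most $c$. Choose a
basis $y_1,\dots,y_a$ of $H^n(Y')$ in which at most $c$ elements have nonzero transgression. Each $y_j$
gives a $G_0$-equivariant map to $C^*$ from a complex with two cells, attached by the transgression of
$y_j$. The cup product identifies the tensor product of these complexes with $C^*$. Therefore
$\Kdim H^*_{G_0}(Y')\ge r-r_1-c\ge r-a$, and we apply \eqref{eq:subgroup}.

(2) The truncation $N=\tau^{\le n}C^*$ has two cells. So $\Kdim H^*(G;N)\ge r-1$, and $N$ is a shift of
its dual. The cup product, followed by the projection to the top cohomology, makes $C^*$ equivariantly
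self-dual. It follows that $\tau^{>n}C^*\simeq\Sigma^{-n'}N$. Thus $C^*$ is a shift of the cone of a map
$N\to\Sigma^{n'+1}N$, and $\Kdim H^*_G(Y')\ge r-2$.
\end{proof}

\subsection{Cases of the rank conjecture.}
We combine these two cases with cancellation.

\begin{thm}\label{thm:cases}
For every odd prime $p$ and every $k$, there is an integer $N$ with the following property. Let $X$ be a
finite-dimensional free $(\ZZ/p)^r$-CW complex homotopy equivalent to
$S^{n_1}\times\dots\times S^{n_k}$. If the dimensions $n_j$ which are smaller than $N$ are all equal, or
are at most two in number, then $r\le k$.
\end{thm}
\begin{proof}
Otherwise, for each $N$ we find such a complex with a free action of $G=(\ZZ/p)^{k+1}$, hence of corank
$k+1$. Along a subsequence, $\ell$ of the dimensions tend to infinity and the others are constant. The
constant ones are eventually smaller than $N$. So the product $Y$ of the corresponding spheres is a point,
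a power of one sphere, or a product of two spheres of different dimensions.

For a complex $X$ far enough in the subsequence, Theorem \ref{thm:cancel} gives a $G$-space $Y'$ with the
mod $p$ type of $Y$ and $\crk(G,Y')>k-\ell$. If $Y$ is a point, this is absurd. In the other cases, the
$G$-module $H^*(Y')$ is the reduction of the lattice $H^{\le\dim Y}(X;\ZZ_p)$, and we contradict
Proposition \ref{pro:small}.
\end{proof}

\end{document}
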